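\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OU}{\mathsf{U}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}

\title{Learning Intersections of Halfspaces\\ under Log-Concave Designs in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning an intersection of $k$ halfspaces in $\R^p$ to error $\epsilon$ from noiseless labels. Under a Gaussian design this takes time $F(k,\epsilon)\poly(p)$, and it has been open whether the same is possible under an unknown log-concave design. We show that it is impossible for statistical query algorithms. They need complexity $p^{\Omega(\log k)}$ even to beat random guessing, and even if the design is isotropic, strongly log-concave, and within a factor $1\pm k^{-1/12}$ of the Gaussian density at every point. A superpolynomial bound also holds when all halfspaces pass through the mean. Conversely, when the Hessian of the negative log-density lies between two positive multiples of the identity, an iterated form of sliced inverse regression succeeds in time $F(k,\epsilon)\,p^{O(\log k)}$. For such designs the optimal exponent of $p$ is therefore of order $\log k$, at every accuracy.
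\end{abstract}

\section{Introduction}

High-dimensional procedures are often analyzed first under a Gaussian design and later extended to log-concave designs. The extension matters, because real predictors are rarely exactly Gaussian. It is natural to ask whether it can always be made at a modest computational price.

Intersections of halfspaces are a classical test case. For a Gaussian design, Vempala \cite{Vem10b} showed that the covariance matrix of the positive examples reveals the relevant subspace. The resulting running time is $F(k,\epsilon)\poly(p)$, with an exponent of $p$ that does not depend on the number $k$ of halfspaces. For log-concave designs the known exponents grow with $k$ \cite{Vem10a,KKM13}. To our knowledge, no lower bound has explained this difference, or even excluded time $\poly(p,k,1/\epsilon)$, in the absence of label noise.

Vempala's method belongs to the family of inverse regression procedures \cite{Li91,CW91}, which slice the sample by the response and compute moments of the predictors within slices. Neykov, Lin and Liu \cite{NLL15} used this approach to attain the optimal sample size for support recovery in single index models. Their key observation is that the number of slices can stay fixed as the dimension grows. Coarse slices retain the signal, and conditioning on a slice preserves dimension-free concentration, so the problem reduces to estimating within-slice moments. We apply this idea to the models
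\begin{equation}\label{model}
Y=\begin{cases}+1,&\text{if }\beta_j^\top X\le t_j\text{ for all }j\in[k],\\ -1,&\text{otherwise,}\end{cases}
\end{equation}
where the unit vectors $\beta_j\in\R^p$, the thresholds $t_j$ and the law of $X$ are unknown. For $\kappa\ge1$, let $\mathcal F_{k,\kappa}$ be the class of such models in which $X$ has mean zero and a density $e^{-V}$ with $V\in C^2$ and
\begin{equation}\label{class}
\kappa^{-1}I\preceq\nabla^2V(x)\preceq\kappa I\quad\text{for all }x.
\end{equation}

Our first contribution is a lower bound of $p^{\Omega(\log k)}$ for statistical query algorithms. We construct a log-concave design, very close to the Gaussian, under which both slices $\{Y=1\}$ and $\{Y=-1\}$ have exactly Gaussian moments up to order $c\log k$. Within this model of computation, the bound rules out both $F(k,\epsilon)\poly(p)$ and $\poly(p,k,1/\epsilon)$. Our second contribution is a matching algorithm for $\mathcal F_{k,\kappa}$. It uses within-slice moments of order $O(\log k)$ and a number of slices that does not depend on $p$.

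\subsection{Related Work}

Baum \cite{Bau90} learned two halfspaces through the origin under symmetric designs, and Klivans, Long and Tang \cite{KLT09} extended his result to log-concave designs. Blum and Kannan \cite{BK97} treated constant $k$ under the uniform distribution on a ball. Vempala \cite{Vem10a} obtained time $(pk/\epsilon)^{O(k)}$ for log-concave designs when all halfspaces pass through the mean. For arbitrary thresholds, polynomial regression has an exponent that depends on both $k$ and $\epsilon$ \cite{KKM13}. Under the Gaussian, Klivans, O'Donnell and Servedio \cite{KOS08} obtained $p^{O(\log k)}$ for constant $\epsilon$, before the improvement in \cite{Vem10b}. Recent polynomial-time algorithms for a related convex model, positive sums of ReLUs \cite{DDWZ26,Zhe26}, also assume Gaussian inputs.

Earlier lower bounds are of two kinds. Those without label noise \cite{KS07,DV21,Tie24} use designs that are not log-concave. Those for the Gaussian design \cite{DKPZ21,HSSV22} rely on adversarial label noise. The closest is by Hsu, Sanford, Servedio and Vlatakis-Gkaragkounis \cite{HSSV22}, who proved an agnostic bound of $p^{\widetilde\Omega(\log k)}$.

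We borrow several tools. Hiding a moment-matching distribution in a random subspace is due to \cite{DKS17}. The use of duality, of hypercontractivity, and of the cube as a function with little low-degree weight comes from \cite{DFTWW15,DKPZ21,HSSV22}. The new step in the lower bound is to move the correction from the labels to the design, and to make it small in $C^2$ so that log-concavity survives. Our algorithm follows the iterative subspace scheme that \cite{DIKZ25} developed for Gaussian designs. In place of Hermite polynomials it uses the Appell polynomials of each slice, which appear in \cite{LL22} as adjusted polynomials. Their norms are bounded by iterating the Poincar\'e inequality, as in \cite{KS17,LL22}.

\subsection{Preliminaries and Notation}

A \emph{statistical query} (SQ) algorithm \cite{Kea98} with tolerance $\tau$ adaptively submits functions $\phi(x,y)$ with values in $[-1,1]$. Each answer is an arbitrary number within $\tau$ of $\E\phi(X,Y)$. The output is a possibly randomized classifier, described by its mean $h:\R^p\to[-1,1]$, and its error is $\frac12(1-\E[Yh(X)])$. The algorithm \emph{learns to error $\epsilon$} if, for every model in the class and all valid answers, its error is at most $\epsilon$ with probability at least $2/3$.

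We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The projection onto a subspace $\W$ is $\Pi_\W$. A tensor $T$ of order $s$ is flattened to a matrix $T^{(1)}$ whose rows are indexed by its first index. The letters $c,C$ denote positive absolute constants, and $c_\kappa,C_\kappa$ depend only on $\kappa$.

For a function $g$ of a standard Gaussian vector, $\|g\|_q$ is its $L^q$ norm and $g^{\le s}$ is its projection onto polynomials of degree at most $s$. The Ornstein--Uhlenbeck operator is $\OU_\rho g(z)=\E g(\rho z+\sqrt{1-\rho^2}\,G)$, with $G$ standard Gaussian. It is self-adjoint and multiplies the Hermite component of degree $s$ by $\rho^s$. We use two forms of hypercontractivity \cite{OD14}:
\begin{equation}\label{hyper}
\|Q\|_4\le3^{\deg(Q)/2}\|Q\|_2\ \text{ for polynomials }Q,\qquad \E[g\,\OU_\rho g]\le\|g\|_{1+\rho}^2 .
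\end{equation}

\subsection{Organization}

Section \ref{sec:main} states the results. Sections \ref{sec:lower} and \ref{sec:upper} prove the two theorems, and Section \ref{sec:disc} discusses what remains open. The technical lemmas and the remaining propositions are proved in Appendix \ref{app}.

\section{Main Results}\label{sec:main}

We first determine the order at which within-slice moments begin to carry information. We then translate this order into the optimal exponent of $p$.

\subsection{Sliced Moments}

Let $Z\sim N(0,I_r)$, and choose $t$ so that the cube $[-t,t]^r$ has Gaussian measure $1/2$. Let $f$ equal $+1$ on this cube and $-1$ outside it. Thus $f$ is an intersection of $2r$ halfspaces and $\E f(Z)=0$.

\begin{proposition}\label{prop:hide}
Let $r$ be sufficiently large and put $\ell=\lfloor\frac1{50}\log_3r\rfloor$. There is an even, smooth function $\psi:\R^r\to\R$ such that, at every point,
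\begin{equation}\label{small}
|\psi|\le r^{-1/10},\qquad\|\nabla^2\log(1+\psi)\|\le r^{-1/10},
\end{equation}
and such that, for $y=\pm1$ and every polynomial $Q$ of degree at most $\ell$,
\begin{equation}\label{match}
\E\big[(1+\psi(Z))\,\mathbf 1\{f(Z)=y\}\,Q(Z)\big]=\tfrac12\E Q(Z).
\end{equation}
\end{proposition}

So tilting the Gaussian by $1+\psi$ keeps it strongly log-concave, and gives both slices Gaussian moments up to order $\ell$. The next result shows that this cannot continue beyond order $O(\log k)$. We need it for slices defined by the predictors as well.

\begin{definition}
A \emph{slice along} a subspace $\W$ is a set $S=\{x:\Pi_\W x\in\mathcal C\}$, where $\mathcal C$ is a cube in $\W$. If $\W=\{0\}$, the only slice is $\R^p$. The \emph{sliced moment tensors} are the symmetric tensors $T_{S,s}$ on $\W^\perp$ defined by the Taylor expansion
\begin{equation}\label{tensors}
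\frac{\E[Ye^{\theta^\top X}\mid X\in S]}{\E[e^{\theta^\top X}\mid X\in S]}=\sum_{s\ge0}\langle T_{S,s},\theta^{\otimes s}\rangle,\qquad\theta\in\W^\perp\text{ near }0 .
\end{equation}
\end{definition}

For $S=\R^p$ we have $T_{S,1}=\Cov(Y,X)$ and $T_{S,2}=\frac12\Cov(Y,XX^\top)$. These are the usual first and second order inverse regression statistics.

\begin{proposition}\label{prop:see}
For every $k\ge2$ and $\kappa\ge1$ there is an integer $m\le C_\kappa\log k$ with the following property. Take a model in $\mathcal F_{k,\kappa}$, a slice $S$ along $\W$ and a unit vector $v\perp\W$. Put $a=\PP(Y=1\mid X\in S)$. Suppose that, for some $b\in\R$, the event $\{X\in S,\,Y=1\}$ implies $v^\top X\le b$, and that
\[
\PP(Y=-1,\ v^\top X>b-1\mid X\in S)\ge\frac{1-a}{2k}.
\]
Then
\[
\max_{1\le s\le m}|\langle T_{S,s},v^{\otimes s}\rangle|\ge\min(a,1-a)\,m^{-3m}.
\]
\end{proposition}

\subsection{Optimal Dependence on the Dimension}

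\subsubsection{Computational barrier}

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $k_0$ for which the following holds. Let $k_0\le k\le\sqrt p$, $\delta=k^{-1/12}$ and $\tau=p^{-c\log k}$. There is a finite family of models \eqref{model} in each of which:
\begin{itemize}
\item[(a)] $X$ has mean zero, identity covariance and an even density $e^{-V}$;
\item[(b)] $(1-\delta)I\preceq\nabla^2V\preceq(1+\delta)I$ everywhere;
\item[(c)] the ratio of $e^{-V}$ to the $N(0,I_p)$ density lies in $[1-\delta,1+\delta]$ everywhere.
\end{itemize}
For every SQ algorithm with tolerance $\tau$ and at most $e^{\sqrt p/2}$ queries, there are a member of the family and valid answers for which its error is at least $(1-\tau)/2$ with probability at least $2/3$.
\end{theorem}

By VC theory, $O(pk\log k)$ samples suffice for constant error, so the barrier is computational. It is tight on this family for all $k\le\sqrt p$. Indeed, the approximating polynomials of \cite{KOS08} remain accurate by (c), so polynomial regression reaches any constant error in time $p^{O(\log k)}$.

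The algorithms of \cite{Bau90,KLT09,Vem10a} assume that the halfspaces pass through the mean. This assumption does not lead to polynomial complexity either.

\begin{proposition}\label{prop:hom}
There is $c>0$ such that the following holds for all large $p$. No SQ algorithm with tolerance $p^{-c\log p}$ and at most $\exp(cp^{1/4})$ queries learns, to error $c/p$, intersections of at most $p$ halfspaces through the origin under all mean-zero log-concave designs on $\R^p$.
\end{proposition}

\begin{remark}[Gaussian design with label noise]\label{rem:noise}
The lower bound of Theorem \ref{thm:lower} also holds when $X$ is exactly Gaussian and each label is flipped with a probability that depends on $X$ and is at most $\delta$. This sharpens the exponent $\widetilde\Omega(\log k)$ of \cite{HSSV22} to $\Omega(\log k)$, under a weaker form of noise. The proof is at the end of Section \ref{sec:lower}.
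\end{remark}

\subsubsection{Optimality of iterated sliced inverse regression}

Let $m$ be as in Proposition \ref{prop:see}, and set
\begin{equation}\label{params}
d_0=\frac1\kappa\Big(\frac{\epsilon^2}{640k}\Big)^2,\qquad\eta=\frac{\epsilon^3m^{-6m}}{2048k},\qquad\Lambda=m\kappa^m .
\end{equation}

\begin{algorithm}[ht]
\caption{Iterated sliced inverse regression}\label{alg}
Start with $\W=\{0\}$ and repeat the following steps.
\begin{enumerate}
\item Let $D=\dim\W$ and $L=\sqrt{8\kappa D/\epsilon}$. In an orthonormal basis of $\W$, split $[-L,L]^D$ into $H$ equal cubes of diameter at most $d_0$. These define $H$ slices.
\item Estimate each $\PP(X\in S,Y=y)$ to within $\epsilon/(64H)$. Retain the slices whose estimated probability is at least $\epsilon/(16H)$.
\item If $\sum_{S\text{ retained}}\min_y\widehat\PP(X\in S,Y=y)\le\epsilon/2$, stop. Output the estimated majority label on each retained slice, and $-1$ elsewhere.
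\item Otherwise compute a symmetric $\widehat M$ on $\W^\perp$ with $\|\widehat M-M\|\le\eta$, where
\[
M=\sum_{S\text{ retained}}\PP(X\in S)\sum_{s=1}^mT_{S,s}^{(1)}\big(T_{S,s}^{(1)}\big)^\top .
\]
Enlarge $\W$ by the eigenvectors of $\widehat M$ whose eigenvalues exceed $2\eta$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $k\ge2$, $\kappa\ge1$ and $0<\epsilon<1/2$. Algorithm \ref{alg} learns $\mathcal F_{k,\kappa}$ to error $\epsilon$ with at most
\[
F(k,\epsilon,\kappa)\,p^{C_\kappa\log k}
\]
samples and arithmetic operations, where $F$ does not depend on $p$. It can also be run as an SQ algorithm whose number of queries and inverse tolerance obey the same bound.
\end{theorem}

Fix $\kappa>1$ and $\epsilon<1/2$. For large $k$, the family in Theorem \ref{thm:lower} is contained in $\mathcal F_{k,\kappa}$. Hence the best exponent of $p$ attainable by SQ algorithms on $\mathcal F_{k,\kappa}$ lies between $c\log k$ and $C_\kappa\log k$.

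\begin{remark}[Number of slices]
As in \cite{NLL15}, $H$ stays bounded as $p$ grows. It is large, however. The proof gives $\log F\le\epsilon^{-7}k^{O_\kappa(\log\log k)}$ for $k\ge3$, and we have not tried to optimize this.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We first prove Proposition \ref{prop:hide} by duality. Searching for $\psi$ among smoothed bounded functions makes its derivatives small automatically. We then hide the resulting distribution in a random subspace. The only properties of the cube that we need are the following.

\begin{lemma}\label{lem:cube}
Let $r$ be large and $\ell\ge1$.
\begin{itemize}
\item[(a)] $\|f^{\le2\ell}\|_2\le3^{\ell+1}r^{-1/4}$.
\item[(b)] If $Z'=\sqrt{1-\sigma^2}\,Z+\sigma G$, with $G$ an independent copy of $Z$ and $0<\sigma\le1/2$, then $\PP(f(Z)\ne f(Z'))\le C\sigma\sqrt{\log r}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:hide}]
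Put $\sigma=r^{-1/20}$, $\rho=\sqrt{1-\sigma^2}$ and $\vartheta=\|f^{\le2\ell}\|_2$. Since $3^\ell\le r^{1/50}$, Lemma \ref{lem:cube}(a) gives
\begin{equation}\label{theta}
3^\ell\vartheta\le3r^{-0.21}\le1/2 .
\end{equation}
Let $P,Q$ be polynomials of degree at most $\ell$. Write $g=P+fQ$ and $\nu^2=\|P\|_2^2+\|Q\|_2^2$. We claim that
\begin{equation}\label{key}
\|\OU_\rho g\|_1\ge3^{-\ell}\nu/12 .
\end{equation}
The product $PQ$ has degree at most $2\ell$. By \eqref{hyper} and \eqref{theta},
\[
\|g\|_2^2=\nu^2+2\E[f^{\le2\ell}PQ]\ge\nu^2-2\vartheta\|P\|_4\|Q\|_4\ge(1-3^\ell\vartheta)\nu^2\ge\nu^2/2 .
\]
Also $\|g\|_4\le\|P\|_4+\|Q\|_4\le\sqrt2\,3^{\ell/2}\nu$. H\"older's inequality then yields
\[
\|g\|_1\ge\|g\|_2^3/\|g\|_4^2\ge3^{-\ell}\nu/6 .
\]
Next take $Z'$ as in Lemma \ref{lem:cube}(b). The Hermite expansion gives
\[
\E(P(Z)-P(Z'))^2\le2(1-\rho^\ell)\|P\|_2^2\le2\ell\sigma^2\|P\|_2^2,
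\]
and the same holds for $Q$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|g-\OU_\rho g\|_1&\le\E|g(Z)-g(Z')|\\
&\le\E|P(Z)-P(Z')|+\E|Q(Z)-Q(Z')|+2\E\big[\mathbf 1\{f(Z)\ne f(Z')\}\,|Q(Z')|\big]\\
&\le C\big(\sigma\sqrt\ell+\sqrt\sigma\,(\log r)^{1/4}\big)\nu .
\end{align*}
The last line is $O(r^{-1/40}(\log r)^{1/4})\nu$, which is below $3^{-\ell}\nu/12$ for large $r$. This proves \eqref{key}.

Combining \eqref{theta} and \eqref{key},
\[
|\E[fQ]|\le\vartheta\nu\le36r^{-0.21}\,\|\OU_\rho(P+fQ)\|_1 .
\]
Hence $\OU_\rho(P+fQ)\mapsto-\E[fQ]$ is a well-defined linear functional on a subspace of $L^1$, with norm at most $36r^{-0.21}$. By the Hahn--Banach theorem it is represented by a function $\phi$ with $\|\phi\|_\infty\le36r^{-0.21}$. Put $\psi=\OU_\rho\phi$. Self-adjointness gives $\E[\psi(P+fQ)]=-\E[fQ]$ for all $P,Q$, that is,
\begin{equation}\label{orth}
\E[\psi P]=0,\qquad\E[(1+\psi)fQ]=0 .
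\end{equation}
Since $f$ is even, these identities persist when $\phi$ is replaced by its even part. So we may take $\psi$ even. Writing $\mathbf 1\{f=y\}=(1+yf)/2$ turns \eqref{orth} into \eqref{match}.

Finally, $\psi$ is smooth, and for every unit vector $v$,
\[
\partial_v\psi(z)=\frac\rho\sigma\E\big[\phi(\rho z+\sigma G)\,v^\top G\big],\qquad
\partial_v^2\psi(z)=\frac{\rho^2}{\sigma^2}\E\big[\phi(\rho z+\sigma G)\,((v^\top G)^2-1)\big].
\]
Thus $|\psi|$, $|\nabla\psi|$ and $\|\nabla^2\psi\|$ are all $O(r^{-0.11})$, uniformly in $z$. This implies \eqref{small} for large $r$.
\end{proof}

Now let $r=\lfloor k/2\rfloor$. For a matrix $A\in\R^{r\times p}$ with orthonormal rows, let $\PP_A$ be the model in which $X$ has density $1+\psi(Ax)$ with respect to $N(0,I_p)$, and $Y=f(AX)$. Properties (a)--(c) follow from Proposition \ref{prop:hide}, because $\ell\ge2$ and $r^{-1/10}\le\delta$ for large $k$.

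Let $\PP_0$ be the law under which $X\sim N(0,I_p)$ and $Y$ is an independent uniform sign. Then
\[
\frac{d\PP_A}{d\PP_0}(x,y)=1+g_y(Ax),\qquad g_y=(1+\psi)(1+yf)-1 .
\]
We have $|g_y|\le3$. By \eqref{orth}, $g_y$ is orthogonal to all polynomials of degree at most $\ell$. The next lemma is standard \cite{DKS17,DKPZ21}.

\begin{lemma}\label{lem:frames}
Let $p$ be large and $r\le\sqrt p$. There is a set $\mathcal A$ of at least $e^{\sqrt p}$ matrices in $\R^{r\times p}$ with orthonormal rows such that
\[
|\E[g(AX)g(BX)]|\le p^{-(\ell+1)/8}\|g\|_2^2,\qquad X\sim N(0,I_p),
\]
for all distinct $A,B\in\mathcal A$ and all $g$ with $g^{\le\ell}=0$.
\end{lemma}

Our family is $\{\PP_A:A\in\mathcal A\}$. Choose $c$ so small that $\tau^2\ge18p^{-(\ell+1)/8}$. Say that a query $\phi$ \emph{detects} $A$ if $|\E_A\phi-\E_0\phi|>\tau$.

Suppose that $\phi$ detects $N\ge1$ matrices. Sum the corresponding functions $g_y(Ax)$ with suitable signs and apply the Cauchy--Schwarz inequality in $L^2(\PP_0)$. This gives
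\[
N^2\tau^2\le9N+9N^2p^{-(\ell+1)/8}\le9N+N^2\tau^2/2,
\]
so $N\le18/\tau^2$.

Let the oracle for $\PP_A$ answer $\E_0\phi$ whenever this is valid, and $\E_A\phi$ otherwise. Fix the random seed of the algorithm and consider the run in which every answer is $\E_0\phi$. If $h$ is the output of this run, count $yh(x)$ as one further query. Altogether these queries detect at most $18(e^{\sqrt p/2}+1)/\tau^2$ matrices. This is less than $|\mathcal A|/3$, since $\tau^{-2}\le\exp(c\log^2p)$.

For every undetected $A$, the run against $\PP_A$ is the same. Moreover $|\E_A[Yh(X)]|\le\tau$, because $\E_0[Yh(X)]=0$. So the error is at least $(1-\tau)/2$. Averaging over the seed and over $A$ proves the theorem. \qed

\medskip
For Remark \ref{rem:noise}, let $X\sim N(0,I_p)$ and $\E[Y\mid X]=f(AX)(1+\psi(AX))/(1+\delta)$. The label differs from $f(AX)$ with conditional probability $(\delta-\psi(AX))/(2+2\delta)\in[0,\delta]$. The argument above applies with $g_y=yf(1+\psi)/(1+\delta)$.

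\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We show that each round which does not stop moves $\W$ closer to one of the $\beta_j$. Proposition \ref{prop:see} provides a signal in the direction of this vector. A dimension-free bound on $\tr M$ then forces the leading eigenvectors to capture part of that direction. The following two lemmas supply the necessary control within slices.

\begin{lemma}\label{lem:slice}
Assume \eqref{class}. Let $S$ be a slice along $\W$ and let $v\perp\W$ be a unit vector. Conditionally on $X\in S$:
\begin{itemize}
\item[(a)] $\Var g(X)\le\kappa\,\E|\nabla g(X)|^2$ for every polynomial $g$;
\item[(b)] $Z=v^\top X-\E[v^\top X]$ satisfies $\E|Z|^j\le(\kappa j)^{j/2}$ for all $j\ge1$;
\item[(c)] the density of $Z$ lies between $c_\kappa e^{-\kappa z^2/2}$ and $\sqrt\kappa$ at every $z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:frob}
Under \eqref{class}, $\|T_{S,s}\|_F^2\le\kappa^s$ for every slice $S$ and every $s\ge1$. In particular, $\tr M\le\Lambda$.
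\end{lemma}

Assume for now that all estimates have the accuracy required in Algorithm \ref{alg}.

\paragraph{Correctness on stopping.}
Since $\E|\Pi_\W X|^2\le\kappa D$, the complement of the slices has probability at most $\epsilon/8$. The discarded slices have total probability at most $\epsilon/8$. On the retained slices the output errs with probability at most $\epsilon/2+\epsilon/64$. Hence its error is less than $\epsilon$.

\paragraph{Finding a signal.}
Suppose that a round does not stop. Write $a_S=\PP(Y=1\mid X\in S)$, and call a retained slice \emph{mixed} if $\epsilon/8\le a_S\le1-\epsilon/8$. We have
\[
\sum_{S\text{ retained}}\PP(X\in S)\min(a_S,1-a_S)>\frac\epsilon2-\frac\epsilon{64}.
\]
Slices that are not mixed contribute at most $\epsilon/8$ to this sum. So the mixed slices have total probability at least $\epsilon/4$.

Write $\Pi_{\W^\perp}\beta_j=d_jv_j$ with $d_j\ge0$ and $|v_j|=1$. Call $j$ \emph{resolved} if $d_j<d_0$. Let $x_S\in\W$ be the center of the cube defining $S$. For resolved $j$, let $E_j$ be the event that $X$ lies in a slice $S$ and that exactly one of $X$ and $x_S$ satisfies the $j$th constraint. On $E_j$,
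\[
|\beta_j^\top X-t_j|\le|\beta_j^\top(X-x_S)|\le d_0(1+|v_j^\top X|).
\]
Split according to whether $|v_j^\top X|\le d_0^{-1/2}$, and apply Lemma \ref{lem:slice} with $\W=\{0\}$. We obtain
\[
\PP(E_j)\le2\sqrt\kappa\,d_0(1+d_0^{-1/2})+\kappa d_0\le5\sqrt{\kappa d_0}=\frac{\epsilon^2}{128k}.
\]
Let $E$ be the union of the $E_j$ over resolved $j$. By Markov's inequality, slices with $\PP(E\mid X\in S)\ge\epsilon/16$ have total probability at most $\epsilon/8$. Call the remaining mixed slices \emph{good}. They have total probability at least $\epsilon/8$.

Let $S$ be good. Then $x_S$ satisfies every resolved constraint. Otherwise all positive points of $S$ would lie in $E$, which is impossible because $a_S\ge\epsilon/8$. Consequently, any point of $S$ that violates a resolved constraint lies in $E$. Since $\PP(E\mid X\in S)<\epsilon/16\le(1-a_S)/2$, some unresolved $j$ satisfies
\begin{equation}\label{violated}
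\PP(\beta_j^\top X>t_j\mid X\in S)\ge\frac{1-a_S}{2k}.
\end{equation}
By the pigeonhole principle, a single unresolved $j$ satisfies \eqref{violated} on good slices of total probability at least $\epsilon/(8k)$. Fix this $j$.

On such a slice, $\beta_j^\top\Pi_\W x$ ranges over an interval $[u,u']$ with $u'-u\le d_0\le d_j$. Put $b=(t_j-u)/d_j$. Every positive point of $S$ has $v_j^\top x\le b$. Every point of $S$ that violates the $j$th constraint has $v_j^\top x>b-1$. So Proposition \ref{prop:see} applies. Using $|(T^{(1)})^\top v|\ge|\langle T,v^{\otimes s}\rangle|$ for unit $v$, we conclude that
\begin{equation}\label{signal}
v_j^\top Mv_j\ge\frac{\epsilon}{8k}\Big(\frac\epsilon8\,m^{-3m}\Big)^2=4\eta .
\end{equation}

\paragraph{Progress.}
Let $\W'\subset\W^\perp$ be the subspace added in Step 4. By Weyl's inequality and Lemma \ref{lem:frob}, $\dim\W'\le\Lambda/\eta$ and $\|\widehat M\|\le2\Lambda$. By \eqref{signal},
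\[
3\eta\le v_j^\top\widehat Mv_j\le2\eta+2\Lambda|\Pi_{\W'}v_j|^2 .
\]
The round therefore multiplies $d_j^2$ by at most $1-\eta/(2\Lambda)$, and no other $d_i$ increases. The index $j$ had $d_j\ge d_0$, and all distances start at $1$. Hence at most $k\lceil1+(4\Lambda/\eta)\log(1/d_0)\rceil$ rounds fail to stop. It follows that the number of rounds, $D$ and $H$ are bounded in terms of $(k,\epsilon,\kappa)$ alone.

\paragraph{Estimation.}
Below, $F$ denotes quantities that depend only on $(k,\epsilon,\kappa)$. Let $\xi$ be the coordinate vector of $X$ in an orthonormal basis of $\W^\perp$. The algorithm estimates the at most $Fp^m$ numbers
\begin{equation}\label{raw}
\E[\mathbf 1\{X\in S\}\,\xi_{i_1}\cdots\xi_{i_s}]\quad\text{and}\quad\E[\mathbf 1\{X\in S\}\,Y\xi_{i_1}\cdots\xi_{i_s}],\qquad0\le s\le m .
\end{equation}
By H\"older's inequality and Lemma \ref{lem:slice}(b), each integrand has second moment at most $(2\kappa m)^m$. Each retained slice has probability at least $\epsilon/(32H)$, so its conditional moments are bounded by $F$.

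Dividing the power series in \eqref{tensors} expresses each entry of $T_{S,s}$ as a polynomial in at most $2^{s+1}$ conditional moments. The degree and coefficients of this polynomial are bounded in terms of $s$. Therefore accuracy $p^{-m}/F$ in \eqref{raw} makes the plug-in estimate satisfy $\|\widehat M-M\|\le\eta$.

With $Fp^{3m}$ fresh samples per round, Chebyshev's inequality and a union bound give this accuracy in all rounds with probability at least $2/3$. For the SQ version, truncate each integrand at level $Fp^m$, rescale it to $[-1,1]$, and use tolerance $p^{-2m}/F$. All computations take $Fp^{O(m)}$ operations, and $m\le C_\kappa\log k$. \qed

\section{Discussion}\label{sec:disc}

Under an exactly Gaussian design, two inverse moments suffice to locate an intersection of halfspaces. A smooth perturbation of relative size $k^{-1/12}$ can raise the required order to $c\log k$, and under \eqref{class} no perturbation can raise it by more than a further constant factor. The distributional assumptions behind second order inverse regression are thus responsible for its computational efficiency on this problem.

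Three limitations should be noted. First, our lower bounds are unconditional but concern SQ algorithms, and we have no reduction from a standard complexity assumption. Second, the hard design is unknown to the learner and depends on the hidden subspace. Whether time $\poly(p,k,1/\epsilon)$ is possible under the exact Gaussian is not decided here. Third, the lower bounds apply to the class of all log-concave designs, while Theorem \ref{thm:upper} uses both sides of \eqref{class}. It would be interesting to extend it to designs with hard edges, such as uniform distributions on convex bodies.

\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
Let $\alpha=\PP(|Z_1|>t)=1-2^{-1/r}$. Then $1/(2r)\le\alpha\le1/r$, and $1\le t\le C\sqrt{\log r}$ for large $r$.

(a) Let $Z,Z'$ have correlation $1/3$ in each coordinate. By \eqref{hyper}, $\PP(|Z_1|>t,\,|Z_1'|>t)\le\alpha^{3/2}$. Since $(1-\alpha)^{2r}=1/4$,
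\[
\E[f\,\OU_{1/3}f]\le4(1-2\alpha+\alpha^{3/2})^r-1\le(1+4\alpha^{3/2})^r-1\le8r^{-1/2}.
\]
The left side is at least $3^{-2\ell}\|f^{\le2\ell}\|_2^2$, which gives the claim.

(b) Let $\rho=\sqrt{1-\sigma^2}$. The derivative of $\PP(Z_1>t,Z_1'>t)$ with respect to the correlation is the joint density at $(t,t)$. Hence
\[
\PP(Z_1>t,\ Z_1'\le t)=\int_\rho^1\frac{e^{-t^2/(1+u)}}{2\pi\sqrt{1-u^2}}\,du\le C\sigma e^{-t^2/2}\le C\sigma t\alpha,
\]
where the last step is the Mills ratio bound. Sum over the $2r$ facets and the two directions of crossing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frames}]
Draw the matrices independently and uniformly. For fixed unit vectors $u,u'\in\R^r$, concentration on the sphere gives
\[
\PP\big(|u^\top AB^\top u'|>p^{-1/8}/2\big)\le2\exp(-p^{3/4}/8).
\]
Using $1/4$-nets of size $9^r$, we get $\PP(\|AB^\top\|>p^{-1/8})\le2\cdot81^r\exp(-p^{3/4}/8)$. A union bound produces $\lceil e^{\sqrt p}\rceil$ matrices with $\|AB^\top\|\le p^{-1/8}$ for all pairs.

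Rotate $AX$ and $BX$ by the singular vectors of $AB^\top$. Their coordinates then form independent pairs with correlations $\lambda_i\le p^{-1/8}$. Let $g_1,g_2$ be the corresponding rotations of $g$. In the orthonormal Hermite basis,
\[
\E[g(AX)g(BX)]=\sum_{|\mathbf i|>\ell}\widehat g_1(\mathbf i)\,\widehat g_2(\mathbf i)\,\lambda^{\mathbf i}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
Since $S$ is convex, the conditional density is a log-concave function times the $N(0,\kappa I)$ density. For such laws, Brascamp and Lieb \cite[Theorems 4.1 and 5.1]{BL76} prove the Poincar\'e inequality (a). They also prove that the centered absolute moments of $v^\top X$ of order $j\ge1$ are at most those of $N(0,\kappa)$, which gives (b).

For (c), let $e^{-w}$ be the density of $Z$. It is log-concave by Pr\'ekopa's theorem. The slice is invariant under translation along $v$, so differentiation under the integral gives
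\[
w''(z)=\E[\partial_v^2V\mid Z=z]-\Var(\partial_vV\mid Z=z)\le\kappa .
\]
Expanding $w$ at its minimizer and integrating shows that $\max e^{-w}\le\sqrt{\kappa/(2\pi)}$. For the lower bound, take expectations in
\[
w(z)\le w(Z)+w'(Z)(z-Z)+\kappa(z-Z)^2/2 .
\]
Here $\E w'(Z)=0$ and $\E[Zw'(Z)]=1$. The entropy $\E w(Z)$ is at most $\frac12\log(2\pi e\kappa)$, because $\Var Z\le\kappa$. Thus $w(z)\le C_\kappa+\kappa z^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frob}]
All expectations are conditional on $X\in S$, and $\xi=\Pi_{\W^\perp}X$. Define symmetric tensor-valued polynomials $A_s$ by
\[
e^{\theta^\top\xi}\big/\E e^{\theta^\top\xi}=\sum_{s\ge0}\langle A_s(\xi),\theta^{\otimes s}\rangle .
\]
Then $A_0=1$, $\E A_s(\xi)=0$ for $s\ge1$, and $T_{S,s}=\E[YA_s(\xi)]$.

For a symmetric tensor $B$ of order $s$, let $B_i$ be obtained by fixing its first index at $i$. Differentiating the generating function shows that $\partial_i\langle A_s,B\rangle=\langle A_{s-1},B_i\rangle$ when $B=\theta^{\otimes s}$. By linearity this holds for all symmetric $B$. Lemma \ref{lem:slice}(a) and induction give
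\[
\E\langle A_s,B\rangle^2\le\kappa\sum_i\E\langle A_{s-1},B_i\rangle^2\le\kappa^s\|B\|_F^2 .
\]
Take $B=T_{S,s}$. Then $\|B\|_F^2=\E[Y\langle A_s,B\rangle]\le\kappa^{s/2}\|B\|_F$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:see}]
We may assume $0<a<1$. Condition on $X\in S$, let $Z$ be as in Lemma \ref{lem:slice}, and shift $b$ by the same centering. Write $\E_\pm$ for expectation given $Y=\pm1$. For a sufficiently large constant $B=B(\kappa)$, set
\[
l=\lceil\log_2(8k)\rceil,\quad b_0=B\sqrt l,\quad\lambda=16\kappa b_0,\quad N=\lceil\kappa\lambda^2\rceil,\quad R=2N/\lambda,\quad m=2N+1 .
\]
Then $m\le C_\kappa\log k$, $R^2\ge4\kappa N$ and $9b_0\le R\le48\kappa^2b_0$. We claim that
\begin{equation}\label{gap}
|\E_yZ^s-\E Z^s|\ge e^{-2\lambda}\quad\text{for some sign }y\text{ and some }1\le s\le m .
\end{equation}

\emph{Case 1: $b\ge b_0$.} The negative class puts mass at least $1/(2k)$ above $b_0-1\ge2\sqrt{\kappa l}$. Hence
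\[
\E_-Z^{2l}\ge\frac{(4\kappa l)^l}{2k}\ge4(2\kappa l)^l,
\]
whereas $\E Z^{2l}\le(2\kappa l)^l$. This gives \eqref{gap} with $s=2l$.

\emph{Case 2: $b<b_0$.} Let $Q(z)=(z-b_0)(1+z/R)^{2N}$. The positive class is supported on $z\le b_0$, so $\E_+Q(Z)\le0$. We bound $\E Q(Z)$ from below by considering three regions.
\begin{itemize}
\item For $z\ge b_0$ we have $Q\ge0$. On $[8b_0,9b_0]$ we have $Q(z)\ge e^{\lambda z/2}\ge e^{64\kappa b_0^2}$. By Lemma \ref{lem:slice}(c), this region contributes at least $c_\kappa e^{23\kappa b_0^2}$.
\item For $-2R\le z\le b_0$ we have $|Q(z)|\le(|z|+b_0)e^{\lambda b_0}$. This region contributes at least $-(\sqrt\kappa+b_0)e^{16\kappa b_0^2}$.
\item For $z<-2R$ we have $|Q(z)|\le R(z/R)^{2N+2}$. By Lemma \ref{lem:slice}(b) and $R^2\ge\kappa(2N+2)$, this region contributes at least $-R$.
\end{itemize}
Thus $\E Q(Z)\ge1$ when $B$ is large. The absolute values of the coefficients of $Q$ sum to at most $(1+b_0)e^\lambda\le e^{2\lambda}$, and \eqref{gap} follows.

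Now
\[
\Cov(Y,Z^s)=2a(\E_+Z^s-\E Z^s)=-2(1-a)(\E_-Z^s-\E Z^s),
\]
so $|\Cov(Y,Z^s)|\ge\min(a,1-a)e^{-2\lambda}$ for some $s\le m$. Put $c_i=\langle T_{S,i},v^{\otimes i}\rangle$. The ratio in \eqref{tensors} is unchanged by centering, and $c_0=\E Y$. Multiplying through by its denominator and comparing coefficients gives
\[
\Cov(Y,Z^s)=\sum_{i=1}^s\frac{s!}{(s-i)!}\,c_i\,\E Z^{s-i}.
\]
By Lemma \ref{lem:slice}(b) and $\kappa\le m$, the right side is at most $m^{2m+1}\max_{1\le i\le m}|c_i|$ in absolute value. Finally, $e^{2\lambda}\le e^m\le m^{m-1}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Let $q=\lfloor\sqrt p/2\rfloor$ and $N=p-q-1\ge q^2$. Take $(X',Y')$ from the family of Theorem \ref{thm:lower} in dimension $q$, with $k=\lfloor\sqrt q\rfloor$. Its design has density $e^{-V}$, and its constraints are $\beta_j^\top x'\le t$. We embed it in a homogeneous model on $\R^p$.

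\emph{The design.} Let $\lambda$ be the $C^1$ function
\[
\lambda(u)=1-\tfrac{3}{2q}+\tfrac q2\big(u-1+\tfrac2q\big)_+^2\quad\text{for }u\le1-\tfrac1q,\qquad\lambda(u)=u\quad\text{for }1-\tfrac1q\le u\le1 .
\]
Let $\omega(u)=C_1q^2(u-1+2/q)_+^2$ for a large absolute constant $C_1$, so that $0\le\omega\le4C_1$ for $u\le1$. Let $U$ have density proportional to $e^{-\omega}$ on $[u_0,1]$, and let $\Xi$ be uniform on $[-1,1]^N$. Take $U$, $\Xi$ and $(X',Y')$ independent. Define
\[
X=(U,\lambda(U)X',\Xi),
\]
and let $\widetilde X$ have the law of $X$ conditioned on $|\lambda(U)X'|\le2\sqrt q$. Since $\lambda\le1$, this event fails with probability at most $2e^{-q/2}$.

The first coordinate of $\widetilde X$ has a nonincreasing density on $[u_0,1]$. By continuity, some $u_0\in[-1,0)$ makes its mean zero. This choice is the same for the whole family, because the law of $|X'|$ is the same. The other coordinates have mean zero by symmetry.

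\emph{Log-concavity.} Put $s=1/\lambda\in[1,2]$. On the convex set $\{u_0\le u\le1,\ |x|\le2\sqrt q\}$, the first two blocks of $\widetilde X$ have negative log-density
\[
\Psi(u,x)=V(s(u)x)-q\log s(u)+\omega(u)
\]
up to a constant. This function is $C^1$ and piecewise $C^2$. Its second derivative in the direction $(\dot u,\dot x)$ is
\[
z^\top(\nabla^2V)z+\langle\nabla V,\ 2s'\dot u\,\dot x+s''\dot u^2x\rangle+(\omega-q\log s)''\dot u^2,\qquad z=s\dot x+s'\dot u\,x .
\]
For $u<1-2/q$ only the first term is present, and it is nonnegative. For $u>1-2/q$ we have $|s'|\le4$, $|s''|\le Cq$ and $|\dot x|\le|z|+8\sqrt q\,|\dot u|$. Also $|\nabla V|\le8\sqrt q$, because $V$ is even and $\nabla^2V\preceq2I$. The second derivative is therefore at least
\[
\tfrac12|z|^2-C\sqrt q\,|\dot u|\,|z|+(2C_1-C)q^2\dot u^2,
\]
which is nonnegative for large $C_1$. So $\widetilde X$ is log-concave.

\emph{The labels.} Label a point $(u,x,\xi)$ positive if $\xi_i\le u$ for all $i$ and $\beta_j^\top x\le tu$ for all $j$. These are at most $p$ halfspaces through the origin. Let $\widetilde Y$ be the label of $\widetilde X$.

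Let $E$ be the event that $\Xi_i\le U$ for all $i$. Set $Y=Y'$ on $E$ and $Y=-1$ otherwise. If $U\ge1-1/q$, then $\lambda(U)=U$, so $Y$ is the correct label of $X$. It is also correct outside $E$. Moreover,
\[
\PP(E,\ U<1-1/q)\le\Big(1-\frac1{2q}\Big)^N\le e^{-q/2}.
\]
Hence $(X,Y)$ and $(\widetilde X,\widetilde Y)$ are within $3e^{-q/2}$ in total variation. We also have
\[
\PP(E)\ge\PP(U\ge1-1/N)\Big(1-\frac1{2N}\Big)^N\ge\frac{c_1}{p}
\]
for an absolute constant $c_1>0$.

\emph{The reduction.} Averaging over $(U,\Xi)$ turns a query about $(X,Y)$ into one query about $(X',Y')$. The same answer serves for $(\widetilde X,\widetilde Y)$, with an additional error of at most $6e^{-q/2}$. Suppose that $h$ has error at most $c_1/(8p)$ on $(\widetilde X,\widetilde Y)$. For large $p$, it then has error at most $c_1/(4p)$ on $(X,Y)$. The event $E$ is independent of $(X',Y')$, so the classifier
\[
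h'(x')=\E[h(U,\lambda(U)x',\Xi)\mid E]
\]
has error at most $1/4$ on $(X',Y')$. If $c$ is small enough, an algorithm as in the proposition would therefore contradict Theorem \ref{thm:lower} in dimension $q$.
\end{proof}

\end{document}
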